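\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Real{\mathbb R}
\newcommand\Nat{\mathbb N}
\newcommand\Norm[1]{\|#1\|}
\newcommand\Ball{\mathcal B}
\newcommand\lin{\multimap}
\newcommand\ts{\mathbin{\widehat\otimes}}
\newcommand\tc{\otimes_{\mathrm c}}
\newcommand\ex{\mathord{!}}
\newcommand\exs{\widehat{\mathord{!}}}
\newcommand\exc{\mathord{!}_{\mathrm c}}
\newcommand\with{\mathbin{\&}}
\newcommand\CLin{\mathbf{CLin}}
\newcommand\Cat{\mathbf C}
\newcommand\Meas{\mathsf M}
\newcommand\Bor{\mathsf{Bor}}
\newcommand\Bil{\mathsf{Bil}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ind{\mathbf 1}
\newcommand\row{\mathsf r}
\newcommand\col{\mathsf c}
\renewcommand\epsilon{\varepsilon}

\title{On the internal structure of tensor products of cones}
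\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard proved that separated complete positive cones form a model of intuitionistic linear logic. His tensor product and exponential come from an adjoint functor theorem, and he conjectured that they are the subcones generated by evaluations in the duals of the cones of bilinear forms and of stable functions. We first remove the separation hypothesis: every class of cones which contains the half-line and is closed under products and subcones is a model. The conjectured descriptions are correct in the least such class, that of representable cones. Then we prove that both are false in Ehrhard's model, already for types built from the finite measures on the real line. We also classify the cones whose tensor product with every representable cone has the conjectured form: they are exactly the cones $\ell^1(I)$ of discrete measures. On the other hand, both conjectures hold for all types built from measures and probabilistic coherence spaces in which arrows have discrete sources. Last, we show that the tensor product of integrable cones need not embed in its bidual either.
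\end{abstract}

\section{Introduction}

Complete positive cones~\cite{Sel} were used by Ehrhard, Pagani and Tasson~\cite{EPT} to interpret higher order probabilistic programs with continuous data types, which are out of reach of probabilistic coherence spaces (PCSs,~\cite{DE}). The main theorem of~\cite{Ehr} gives this semantics a linear structure. It says that the category $\CLin$ of \emph{separated} cones, those whose points are distinguished by Scott-continuous linear forms, is a model of intuitionistic linear logic, with a tensor product $\ts$ and an exponential $\exs$.

The proof rests on the special adjoint functor theorem, and this has two costs. Separation is needed to have a cogenerator, and the theorem does not say what the elements of $P\ts Q$ and $\exs P$ are. There are natural candidates. Let $\Bil(P,Q)$ be the cone of continuous bilinear forms on $P\times Q$ and $[P\to1]$ that of real-valued stable functions on the unit ball $\Ball P$. Writing $R'$ for the dual of $R$, set
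\begin{align*}
P\tc Q&=\text{the least subcone of $\Bil(P,Q)'$ containing all evaluations }f\mapsto f(x,y),\\
\exc P&=\text{the least subcone of $[P\to1]'$ containing all evaluations }f\mapsto f(x).
\end{align*}
The conclusion of~\cite{Ehr} conjectures that these are $P\ts Q$ and $\exs P$. We extend the theorem to all cones and settle the two conjectures.

Call a cone \emph{representable} if it is a subcone of its bidual. Dual cones, cones of measures and PCSs are representable. For $Q=\Real_{\ge0}$ the first conjecture says that all separated cones are representable, which is easily refuted (Example~\ref{ex:three}). The substantial question is whether $\ts$ and $\exs$ \emph{preserve} representability, at least for the cones which interpret types. The obstruction is that a norm can be Scott-continuous without being a supremum of Scott-continuous linear forms, as happens for certain upper integrals. The universal property of $\ts$ takes such norms into account, whereas the definition of $\tc$ does not.

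\paragraph*{Contents.}
All our results are theorems of ZFC.
\begin{itemize}
\item Every class of cones containing $\Real_{\ge0}$ and closed under products and subcones is a model of intuitionistic linear logic (Theorem~\ref{th:model}). This covers the class of all cones, which is strictly larger than $\CLin$. It also covers the representable cones, where the connectives are $\tc$ and $\exc$ (Theorem~\ref{th:concrete}).
\item Both conjectures fail in $\CLin$, even as descriptions of the underlying sets. If $U$ is the dual of the cone of finite measures on $\Real$, then $U\ts(U\lin U\ts U)$ and $\exs(U\with(U\lin U\ts U))$ are counterexamples (Theorems~\ref{th:type} and~\ref{th:exp}).
\item A separated cone $P$ satisfies $P\ts Q\simeq P\tc Q$ for all representable $Q$ if and only if $P\simeq\ell^1(I)$ for some set $I$. The same equivalence holds when norms are disregarded on both sides (Theorem~\ref{th:class}).
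\item Both conjectures hold on a class which contains PCSs and cones of measures, and is closed under $\ts$, $\exs$, countable products and coproducts, and linear arrows whose source is a PCS (Theorem~\ref{th:tame}). We also compute the tensor product of two cones of measures. It is in general smaller than the cone of measures on the product space, contrary to what was expected in~\cite{Ehr} (Theorem~\ref{th:meas}).
\item Requiring morphisms to preserve integrals does not restore representability (Theorem~\ref{th:int}).
\end{itemize}

\paragraph*{Related work.}
The closest development of~\cite{Ehr} is the model of integrable cones of Ehrhard and Geoffroy~\cite{EG}, which again relies on separation and on the special adjoint functor theorem. Geoffroy, Tasson and Walch~\cite{GTW} prove that its analytic exponential is free and extends that of PCSs. Crubill\'e~\cite{Cru26} shows that the embedding of stochastic kernels in it preserves tensor products, in contrast with Theorem~\ref{th:meas}. We know of no earlier proof or refutation of the two conjectures.

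Several tools come from analysis. Theorem~\ref{th:class} is modelled on Grothendieck's characterization of $L^1$-spaces by the behaviour of their projective tensor products~\cite{Gro}, although here the non-atomic $L^1$-spaces are excluded. Testing the lattice property against a square is an idea of Namioka and Phelps~\cite{NP}. Lemmas~\ref{lem:X}, \ref{lem:borel} and~\ref{lem:taylor} adapt, respectively, a theorem of Grzegorek~\cite{Grz}, Wright's construction of measures with values in ordered spaces~\cite{Wri}, and Crubill\'e's use of Bernstein's theorem~\cite{Cru18}. Proofs of these auxiliary lemmas are collected in the Appendix.

\section{Cones and subcones}

A \emph{cone} is a complete positive cone in the sense of~\cite{Ehr}, not necessarily separated. So it is a cancellative $\Real_{\ge0}$-semimodule $P$ with a norm which is monotone for the algebraic order, and every increasing sequence in the unit ball $\Ball P$ has a lub, which belongs to $\Ball P$. An \emph{operator} is a linear function which is continuous, that is, preserves these lubs. A \emph{morphism} is an operator of norm at most $1$. Multilinear maps are always required to be operators in each argument.

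The operators from $P$ to $Q$ form a cone $P\lin Q$, with pointwise order and lubs. We write $1=\Real_{\ge0}$ and $P'=P\lin1$, and call the elements of $P'$ \emph{forms}. Products ($\with$) consist of bounded families with the sup norm, and coproducts ($\oplus$) of families with summable norms, with the sum norm. The notations $\ell^1(I)$, $\ell^\infty(I)$, $L^1(\mu)$, $L^\infty(\mu)$ stand for the positive parts of these spaces, and $\Meas(\mathcal X)$ is the cone of finite measures on $\mathcal X$.

We freely use the following elementary facts, see~\cite{Sel,Ehr,EG}. The algebraic operations and the norm are continuous, and a sequence with summable norms is summable. Linear and multilinear functions between cones are bounded. A linear bijection between cones is an order isomorphism, so both it and its inverse are operators. A decreasing sequence has a glb, namely $x_0-\sup_n(x_0-x_n)$, and these glbs are preserved by addition and by operators. A linear function which is pointwise below an operator is an operator.

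Let $V(P)=P-P$ be the ordered vector space generated by $P$. Linear functions are tacitly extended to it. For $v\in V(P)$ we set
\[
d(v)=\inf\{\Norm y\mid y\in P,\ v\le y\},\qquad
|v|=\inf\{\Norm x+\Norm y\mid x,y\in P,\ v=x-y\}.
\]

\begin{lemma}\label{lem:HB}
The function $d$ is sublinear, extends the norm of $P$, and $d(v)=0$ iff $v\le0$. Moreover $d(v)$ is the maximum of $g(v)$ over the linear functions $g$, not necessarily continuous, such that $0\le g(x)\le\Norm x$ on $P$. The function $|\cdot|$ is a Banach space norm which extends the norm of $P$ and for which $P$ is closed.
\end{lemma}

\paragraph{Subcones.}
A \emph{subcone} of $P$ is a sub-semimodule closed under lubs of bounded increasing sequences and under the differences which exist in $P$; the need for differences is explained in~\cite{Ehr}. It is a cone for the induced norm, and it inherits its order and lubs from $P$. An \emph{embedding} is an operator which preserves norms and reflects the order, equivalently an isomorphism onto a subcone. Equalizers of operators and preimages of subcones under operators are subcones. In particular an operator is determined by its values on a set which generates its source as a subcone.

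\paragraph{Representable cones.}
Let $\eta:P\to P''$ be the evaluation morphism and $\Norm x_*=\Norm{\eta(x)}=\sup_{\ell\in\Ball P'}\ell(x)$. For $C\ge1$ we say that $P$ is \emph{$C$-representable} if
\begin{itemize}
\item[(R1)] every $v\in V(P)$ such that $\ell(v)\ge0$ for all $\ell\in P'$ belongs to $P$;
\item[(R2)] $\Norm x\le C\Norm x_*$ for all $x\in P$.
\end{itemize}
It is \emph{representable} if this holds for $C=1$, and \emph{weakly representable} if it holds for some $C$. Thus $P$ is representable iff $\eta$ is an embedding, iff $P$ embeds in some $\ell^\infty(I)$. We call $P$ a \emph{retract} of $Q$ if there are operators $i:P\to Q$ and $r:Q\to P$, of any norm, with $ri=\Id$.

\begin{lemma}\label{lem:retract}
In this situation, if $Q$ is $C$-representable then $P$ satisfies \textup{(R1)}, and \textup{(R2)} with constant $C\Norm i\Norm r$.
\end{lemma}
\begin{proof}
If all forms are non-negative on $v$, the same holds for $iv$, so $iv\ge0$ and $v=riv\ge0$. Also $\Norm x\le\Norm r\,C\Norm{ix}_*\le C\Norm r\Norm i\Norm x_*$.
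\end{proof}

\paragraph{Measure-free sets.}
A set is \emph{measure-free} if every finite measure on its full power set is concentrated on a countable subset. By Ulam's theorem~\cite{Ula}, the successor of an infinite measure-free cardinal is measure-free. We fix a regular uncountable measure-free cardinal $\kappa$; one can take $\kappa=\omega_1$ until Section~\ref{sec:meas}. A property of $\alpha<\kappa$ holds \emph{eventually} if it holds on a final segment of $\kappa$. Such properties are closed under countable conjunctions.

\begin{example}\label{ex:three}
(a) The quotient of $\ell^\infty(\kappa)$ by eventual equality, normed by $\limsup$, is a non-zero cone. Indeed, representatives of an increasing sequence in the unit ball are eventually increasing and bounded by $1$, and their pointwise lub represents the lub. A form on this cone gives a finite measure on all subsets of $\kappa$ which vanishes on points, so the form is $0$. Hence not all cones are separated, a point left open in~\cite{Ehr}.

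(b) For $0<\epsilon<1$, let $R_\epsilon$ be $\ell^\infty(\kappa)$ with the norm $\max(\epsilon\sup u,\limsup u)$. It is a separated cone with pointwise lubs. Each form $\ell$ satisfies $\ell(\ind)=\ell(\ind_S)$ for some countable $S$. So $\Norm\ind_*\le\epsilon$ while $\Norm\ind=1$, and $R_\epsilon$ is not representable.

(c) Let $R_\ge$ be the set of $(h,k)\in\ell^\infty(\kappa)^2$ such that $h_\alpha\ge k_\alpha$ eventually, with the sup norm and its own algebraic order. This set is closed under pointwise limits of bounded sequences. Applying this to differences shows that the pointwise lub of a bounded increasing sequence is its lub in $R_\ge$. So $R_\ge$ is a cone, and it is separated by its coordinates.
\end{example}

Let $K=(\mathbb Z/2\mathbb Z)^\Nat$ be the Cantor group and $\lambda$ its Haar probability measure. We write $[s]$ for the cylinder defined by a finite word $s$, and $t|k$ for the prefix of length $k$ of $t\in K$.

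\begin{lemma}\label{lem:X}
There are pairwise disjoint sets $X_0,X_1,\ldots\subseteq K$, each of outer measure $1$, whose union $X$ is measure-free.
\end{lemma}

\section{The linear structure without separation}

Given $f:\Ball P\to Q$ and $x_1,\dots,x_n\in P$ with sum in $\Ball P$, we set
\[
\Delta f(x_1,\dots,x_n)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-\#I}f\Bigl(\sum_{i\in I}x_i\Bigr)\in V(Q).
\]
By inclusion and exclusion,
\begin{equation}\label{eq:newton}
f(x_1+\dots+x_n)=\sum_{I\subseteq\{1,\dots,n\}}\Delta f((x_i)_{i\in I}).
\end{equation}
The function $f$ is \emph{stable} if it is bounded and continuous and all the $\Delta f(\vec x)$ belong to $Q$. It is proven in~\cite{EPT}, without any separation hypothesis, that cones and stable functions of norm at most $1$ form a cartesian closed category. Its internal hom $[P\to Q]$ is the cone of all stable functions, with the sup norm and pointwise lubs.

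A class of cones is \emph{admissible} if it contains $1$, is closed under small products, and contains every cone which embeds in one of its members. We view it as a category, with the morphisms defined above. The representable cones form the least admissible class, and the separated cones form another one. By Example~\ref{ex:three} they differ from each other and from the class of all cones.

\begin{theorem}\label{th:model}
Every admissible class $\Cat$, and in particular the class of all cones, is a model of intuitionistic linear logic, that is, a Seely category~\cite{Mel}. Its internal hom is $\lin$, its tensor product classifies bilinear maps, and the Kleisli category of its exponential is the category of members of $\Cat$ and stable functions of norm at most $1$. The cone $P\otimes Q$ is generated by the pure tensors $x\otimes y$, and $\ex P$ by the promotions $x^!$.
\end{theorem}
\begin{proof}
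Let $Q\in\Cat$. The evaluations at points of $\Ball P$ embed $P\lin Q$ in a power of $Q$. The same is true of $[P\to Q]$ if we add the coordinates $f\mapsto\Delta f(\vec x)$. These are morphisms, because by~\eqref{eq:newton} they lie below evaluations. They reflect the order: if all $\Delta(g-f)(\vec x)$ are in $Q$, then $h=g-f$ is $Q$-valued and monotone by~\eqref{eq:newton}, and it is continuous since $h(x)-h(y)\le g(x)-g(y)$ for $y\le x$. So $P\lin Q$ and $[P\to Q]$ belong to $\Cat$.

We now use the classical solution set argument. Let $S$ be $P\times Q$, respectively $\Ball P$. In this paragraph a \emph{map} is a bilinear, respectively stable, function of norm at most $1$ from $S$ to a member of $\Cat$. Let $\theta=(\#S+2^{\aleph_0})^{\aleph_0}$. The subcone generated by the image of a map is reached in $\omega_1$ steps by operations of countable arity, so it has at most $\theta$ elements. The corestriction to this subcone is again a map, since subcones are closed under differences and lubs. Choose a set of maps $f_i:S\to R_i$ which represents, up to isomorphism of codomains, all maps whose codomain has at most $\theta$ elements. Let $T\in\Cat$ be the subcone of $\prod_iR_i$ generated by the image of $\langle f_i\rangle_i$. Every map factors through $S\to T$ by means of a projection, and the factorization is unique since the image generates $T$. We take $T$ as $P\otimes Q$, respectively $\ex P$.

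By rescaling, composition with the universal map is a bijection on functions of arbitrary norm. It is linear and preserves norms, so for $R\in\Cat$ we get natural isomorphisms of cones
\begin{equation}\label{eq:univ}
(P\otimes Q)\lin R\simeq P\lin(Q\lin R),\qquad \ex P\lin R\simeq[P\to R].
\end{equation}
As $\Cat$ is closed under $\lin$, the first one can be iterated. Hence every bracketed tensor product of $P_1,\dots,P_n$ and copies of $1$, in any order, classifies the $n$-linear maps on $P_1\times\dots\times P_n$. This provides the associativity, unit and symmetry isomorphisms, and uniqueness gives their coherence.

The second isomorphism makes $\ex$ left adjoint to the inclusion of linear into stable morphisms. This inclusion is the identity on objects, so we get a comonad with the stated Kleisli category. By~\eqref{eq:univ} and cartesian closedness,
\[
(\ex P\otimes\ex Q)\lin R\simeq[P\to[Q\to R]]\simeq[P\with Q\to R]\simeq\ex(P\with Q)\lin R.
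\]
Thus $x^!\otimes y^!\mapsto(x,y)^!$ defines an isomorphism $\ex P\otimes\ex Q\simeq\ex(P\with Q)$, and similarly $1\simeq\ex\{0\}$. Again by~\eqref{eq:univ}, an operator on a tensor product of exponentials is determined by its values on tensors of promotions. On these the Seely diagrams commute, by the formulas $\ex f(x^!)=f(x)^!$, $\mathsf{der}(x^!)=x$ and $\mathsf{dig}(x^!)=(x^!)^!$.
\end{proof}

Checking on pure tensors also shows that $(f,g)\mapsto f\otimes g$ is linear and continuous in each argument. For $\Cat=\CLin$ our connectives are those of~\cite{Ehr}, by their universal properties, and we keep the notations $\ts$ and $\exs$ for them.

\begin{theorem}\label{th:concrete}
In the model of representable cones, the tensor product and the exponential are $\tc$ and $\exc$. For separated $P$ and $Q$, let $(T,T_{\mathrm c})$ be $(P\ts Q,P\tc Q)$ or $(\exs P,\exc P)$. Then $\eta$ maps $T$ injectively into $T_{\mathrm c}$. It is a bijection onto $T_{\mathrm c}$ iff $T$ is weakly representable, and an isomorphism iff $T$ is representable. If $T$ is not weakly representable, there is no linear bijection at all between $T$ and $T_{\mathrm c}$.
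\end{theorem}
\begin{proof}
Let $T$ be the tensor product or the exponential in any admissible class. By~\eqref{eq:univ}, $T'$ is $\Bil(P,Q)$ or $[P\to1]$, and $\eta$ sends the generators of $T$ onto those of $T_{\mathrm c}$. So $\eta(T)\subseteq T_{\mathrm c}$. If $T$ is weakly representable then $\eta(T)$ is a subcone by (R1) and (R2), hence equals $T_{\mathrm c}$; if $T$ is representable then $\eta$ also preserves norms. The converse statements follow from Lemma~\ref{lem:retract}, since $T_{\mathrm c}$ is representable.
\end{proof}

\section{The tensor product of separated cones}

We shall use measure-free sets in the following way. Let $Q$ be a subcone of a product indexed by a measure-free set $J$, and assume that $Q$ is closed under multiplication $m_S$ by the indicator of each $S\subseteq J$. For $z\in P\ts Q$ and a form $\ell$, the function $S\mapsto\ell((\Id\otimes m_S)z)$ is a finite measure on all subsets of $J$. Therefore
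\begin{equation}\label{eq:atomic}
\ell(z)=\sum_{t\in J}\ell\bigl((\Id\otimes m_{\{t\}})z\bigr).
\end{equation}

\subsection{A counterexample built from the real line}

Let $U=\Meas(\Real)'$, and let $\Bor$ be the cone of bounded non-negative Borel functions on $K$ with the sup norm. The point is that arbitrary functions and Borel functions both occur inside types built from $U$.

\begin{lemma}\label{lem:borel}
For every $Y\subseteq K$, the cone $\ell^\infty(Y)$ is a retract of $U$. The cone $\Bor$ is a retract of $U\ts U$.
\end{lemma}

\begin{theorem}\label{th:type}
The cone $U\ts(U\lin U\ts U)$ is not weakly representable.
\end{theorem}
\begin{proof}
Let $W=\ell^\infty(\Nat)\lin\Bor$. Its elements are the sequences $g=(g_n)$ in $\Bor$ such that $\Norm g=\sup_t\sum_ng_n(t)$ is finite. We write $he_n$ for the sequence with $h$ in position $n$ and $0$ elsewhere. Take $X=\bigcup_nX_n$ from Lemma~\ref{lem:X}. By Lemmas~\ref{lem:retract} and~\ref{lem:borel} and functoriality, it suffices to prove that $T=\ell^\infty(X)\ts W$ is not weakly representable.

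For $u\in\ell^\infty(X)$ consider the upper integrals
\[
N_n(u)=\inf\Bigl\{\int h\,d\lambda\Bigm| h\ge0\text{ Borel},\ h\ge u\text{ on }X_n\Bigr\}.
\]
Each $N_n$ is sublinear and monotone, and $N_n(\ind_{X_n})=1$. It preserves lubs of bounded increasing sequences: take the lower limit of almost optimal majorants and apply Fatou's lemma. So the set $R$ of those $u$ for which $\Norm u_R=\max(\sup u,\sum_nN_n(u))$ is finite is a cone with pointwise order and lubs. It is separated by evaluations. Define a bilinear map $f:\ell^\infty(X)\times W\to R$ by
\[
f(u,g)(t)=u(t)g_n(t)\quad\text{for }t\in X_n .
\]
Its norm is at most $1$, since $\sum_nN_n(f(u,g))\le\Norm u\sum_n\int g_n\,d\lambda\le\Norm u\Norm g$. Let $\tilde f:T\to R$ be the induced morphism.

The elements
\[
z_{n,k}=\sum_{s\in\{0,1\}^k}\ind_{X_n\cap[s]}\otimes(\ind_{[s]}e_n)
\]
decrease with $k$, by bilinearity. Let $z_n$ be their glb. We have $\tilde f(z_{n,k})=\ind_{X_n}$ for all $k$, hence $\tilde f(z_n)=\ind_{X_n}$. So $z=z_0+\dots+z_{m-1}$ has norm at least $m$.

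On the other hand, $(m_{\{t\}}\otimes\Id)z_n$ vanishes for $t\notin X_n$, and for $t\in X_n$ it is
\[
\inf_k\ \ind_{\{t\}}\otimes(\ind_{[t|k]}e_n)=\ind_{\{t\}}\otimes(\ind_{\{t\}}e_n).
\]
For finite $S\subseteq X$ we thus have $(m_S\otimes\Id)z\le\ind_X\otimes g$, where $g_n=\ind_{S\cap X_n}$. The $X_n$ are disjoint, so $\Norm g\le1$. By~\eqref{eq:atomic}, applied in the first factor, $\Norm z_*\le1$. As $m$ is arbitrary, (R2) fails for every $C$.
\end{proof}

This refutation does not depend on our definition of subcones. The sum $\sum_n\eta(z_n)$ exists in $T''$, but it is not of the form $\eta(z)$, since $\tilde f(z)$ would be $\ind_X\notin R$. So the image of $\eta$ is not even closed under bounded countable sums, and this defect passes to any cone of which $T$ is a retract.

\subsection{The factors which preserve representability}

\begin{theorem}\label{th:class}
Let $P$ be a separated cone.
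\begin{enumerate}
\item The map $\eta:P\ts Q\to P\tc Q$ is bijective for every representable $Q$ iff there is a linear bijection from $P$ to some $\ell^1(I)$.
\item It is an isomorphism for every representable $Q$ iff $P$ is isomorphic to some $\ell^1(I)$.
\end{enumerate}
\end{theorem}

So the conjectured norm can be wrong when $P$ is the two-dimensional PCS $1\with1$, and the conjectured set of elements can be wrong when $P=\Meas(\Real)$. The proof uses two kinds of test cones. Both consist of families indexed by $\kappa$ which eventually satisfy a constraint. Forms ignore the constraint, by~\eqref{eq:atomic}, but maps to $R_\epsilon$ and $R_\ge$ can exploit it.

\begin{lemma}\label{lem:transfer}
Assume that $P\ts Q$ is $C$-representable for every representable $Q$. Let $A$ and $B$ be representable, and let $e:A\to B$ be an operator such that $\Norm{e(a)}=\Norm a$ for all $a\in A$. Then $\Norm z_*\le C\Norm{(\Id\otimes e)z}$ for all $z\in P\ts A$.
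\end{lemma}
\begin{proof}
Fix $0<\epsilon<1$. Let $Q$ consist of the bounded families $q=(a_\alpha,b_\alpha)_{\alpha<\kappa}$ in $A\times B$ such that $b_\alpha=e(a_\alpha)$ eventually, with the norm $\sup_\alpha\max(\epsilon\Norm{a_\alpha},\Norm{b_\alpha})$. It is a subcone of a product of representable cones, hence representable. Let $\delta:A\to Q$ send $a$ to the constant family $(a,e(a))$, and set $w=(\Id\otimes\delta)z$.

Let $\beta$ be a form of norm at most $1$ on $P\ts A$. The bilinear map $(x,q)\mapsto(\beta(x\otimes a_\alpha))_\alpha$ from $P\times Q$ to $R_\epsilon$ has norm at most $1$, because $\Norm{a_\alpha}=\Norm{b_\alpha}$ eventually. The induced morphism sends $w$ to the constant family $\beta(z)$, as one checks when $z$ is a pure tensor. Hence $\Norm z_*\le\Norm w$.

Let now $\ell$ be a form of norm at most $1$ on $P\ts Q$. By~\eqref{eq:atomic} there is a countable $S\subseteq\kappa$ such that $\ell(w)=\ell((\Id\otimes m_S\delta)z)$. We have $m_S\delta=i+je$, where $i(a)=\ind_S\cdot(a,0)$ and $j(b)=\ind_S\cdot(0,b)$. These operators take values in $Q$ since $S$ is bounded in $\kappa$, and $\Norm i\le\epsilon$, $\Norm j\le1$. Therefore
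\[
\Norm z_*\le\Norm w\le C\Norm w_*\le C\bigl(\epsilon\Norm z+\Norm{(\Id\otimes e)z}\bigr),
\]
and we let $\epsilon$ tend to $0$.
\end{proof}

Let $A_\square$ be the cone of non-negative $2\times2$ matrices $b$ such that $b_{00}+b_{11}=b_{01}+b_{10}$, with the sup norm. Its elements are the non-negative combinations of the indicators $\row_0,\row_1$ of the rows and $\col_0,\col_1$ of the columns. Let $Q_\square$ be the cone of bounded families $(b^\alpha)_{\alpha<\kappa}$ of non-negative $2\times2$ matrices which are eventually in $A_\square$. It is a subcone of $\ell^\infty(\kappa\times2\times2)$.

Given forms on a cone $P$ such that $f_0+f_1=g_0+g_1$, we set
\[
\beta^+(x,b)=b_{01}g_0(x)+b_{10}f_0(x)+b_{11}g_1(x),\qquad\beta^-(x,b)=b_{11}f_0(x).
\]
The difference $\beta^+-\beta^-$ takes the value $g_i(x)$ at $(x,\row_i)$ and $f_j(x)$ at $(x,\col_j)$, so it is non-negative on $P\times A_\square$. We obtain a bilinear map
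\[
F:P\times Q_\square\to R_\ge,\qquad F(x,(b^\alpha))=\bigl((\beta^+(x,b^\alpha))_\alpha,(\beta^-(x,b^\alpha))_\alpha\bigr).
\]

\begin{lemma}\label{lem:square}
Assume that $F$ is the composite of a bilinear map $\otimes:P\times Q_\square\to T$ and an operator $\tilde F:T\to R_\ge$, where $T$ satisfies \textup{(R1)}. If $x_0,x_1,u_0,u_1\in P$ and $x_j\le u_i$ for all $i,j$, then
\[
f_0(x_0)+f_1(x_1)\le g_0(u_0)+g_1(u_1).
\]
\end{lemma}
\begin{proof}
View $\row_i$ and $\col_j$ as constant families, and set $w=\sum_iu_i\otimes\row_i-\sum_jx_j\otimes\col_j\in V(T)$. Let $E^\alpha_{ij}\in Q_\square$ be the indicator of the coordinate $(\alpha,i,j)$. For $\ell\in T'$, each function $S\mapsto\ell(x\otimes m_Sq)$ is a finite measure on $\kappa$. Hence
\[
\ell(w)=\sum_{\alpha<\kappa}\sum_{i,j}\ell\bigl((u_i-x_j)\otimes E^\alpha_{ij}\bigr)\ge0 .
\]
By (R1) we have $w\in T$, so $\tilde F(w)\in R_\ge$. But $\tilde F(w)$ is a pair of constant families whose difference is $\sum_ig_i(u_i)-\sum_jf_j(x_j)$.
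\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
We use Theorem~\ref{th:concrete} throughout. Tensoring preserves coproducts, so $\ell^1(I)\ts Q\simeq\bigoplus_IQ$. This cone is representable when $Q$ is, as the forms $(y_i)\mapsto\sum_i\ell_i(y_i)$ show. With Lemma~\ref{lem:retract} this proves that both conditions are sufficient.

Conversely, assume that $P\ne\{0\}$ and that $P\ts Q$ is weakly representable for all representable $Q$. Then one constant $C$ works for all $Q$. Otherwise we could choose $Q_n$ such that $P\ts Q_n$ is not $n$-representable, and $Q=\prod_nQ_n$ would contradict Lemma~\ref{lem:retract}. Under the hypothesis of the second statement we have $C=1$.

\emph{Step 1: the norm is equivalent to an additive one.}
Apply Lemma~\ref{lem:transfer} to the summation map $e:\ell^1(n)\to1$ and to $z=\sum_kx_k\otimes e_k$, where $(e_k)$ is the standard basis. We have $\Norm z_*=\sum_k\Norm{x_k}_*$, and $P\simeq P\ts1$ is $C$-representable, so
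\[
\sum_k\Norm{x_k}\le C^2\Bigl\|\sum_kx_k\Bigr\|.
\]
Thus $d\ge C^{-2}$ on the convex hull $D$ of the unit sphere of $P$. The Mazur--Orlicz form of the Hahn--Banach theorem gives a linear $g\le d$ with $\inf_Dg=\inf_Dd$. Then $\tau=C^2g$ satisfies $\Norm x\le\tau(x)\le C^2\Norm x$ on $P$. In particular the increments of a bounded increasing sequence have summable norms, so the sequence converges in norm to its lub, and $\tau$ is continuous. We replace the norm of $P$ by $\tau$. This changes nothing if $C=1$, and otherwise only changes $C$. It remains to prove that $P$ is now isomorphic to some $\ell^1(I)$.

\emph{Step 2: $P$ is a lattice.}
Let $x_0,x_1\in P$, let $\mathcal U$ be the set of their common upper bounds, and let $\sigma=\inf_{\mathcal U}\tau$. The function $p(v_0,v_1)=\inf\{\tau(u)\mid u\in V(P),\ u\ge v_0,v_1\}$ is finite and sublinear on $V(P)^2$. Take a linear minorant $f_0(v_0)+f_1(v_1)$ of $p$ which equals $\sigma$ at $(x_0,x_1)$. For $x\in P$ we have $p(-x,0)\le0$ and $p(0,-x)\le0$, so the $f_j$ are non-negative on $P$. Since $p(v,v)=\tau(v)$ we have $f_0+f_1=\tau$, and hence the $f_j$ are forms.

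Let $u,u'\in\mathcal U$, and let $g$ be linear with $0\le g\le\tau$ on $P$. Lemma~\ref{lem:square}, with $T=P\ts Q_\square$, gives $\sigma\le g(u')+(\tau-g)(u)$. By Lemma~\ref{lem:HB} this means that
\begin{equation}\label{eq:lattice}
d(u-u')\le\tau(u)-\sigma\qquad(u,u'\in\mathcal U).
\end{equation}
Choose $u_n\in\mathcal U$ with $\tau(u_n)<\sigma+2^{-n}$. By~\eqref{eq:lattice} there are $y_n\in P$ with $u_{n+1}\le u_n+y_n$ and $\tau(y_n)<2^{-n}$. The sequence $u_n+\sum_{k\ge n}y_k$ is decreasing, and its glb $u$ lies in $\mathcal U$ and satisfies $\tau(u)=\sigma$. By~\eqref{eq:lattice} and Lemma~\ref{lem:HB}, $u$ is the least element of $\mathcal U$.

So $V(P)$ is a vector lattice. Its complete norm is $|v|=\tau(v^+)+\tau(v^-)$, a lattice norm which is additive on $P$. By Kakutani's representation theorem for such Banach lattices~\cite{Kak}, $P\simeq L^1(\mu)$ for some measure space $(\Omega,\mu)$.

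\emph{Step 3: there is no diffuse part.}
If the finite measure $x\mu$ is purely atomic for every $x\in P$, then $P\simeq\ell^1(I)$, where $I$ is the set of atoms of finite measure modulo null sets. Otherwise some $x\mu$ is an atomless probability measure, and there is a measurable $\xi:\Omega\to K$ which sends it to $\lambda$. We derive a contradiction.

Take $X$ from Lemma~\ref{lem:X}. Let $A\subseteq\ell^\infty(X)$ be the subcone of restrictions of elements of $\Bor$, and $e$ its inclusion. For $y\in P$ and $a\in A$ set
\[
\beta(y,a)=\int_{\{x>0\}}y\cdot(\bar a\circ\xi)\,d\mu,
\]
where $\bar a\in\Bor$ extends $a$. Every Borel set containing $X$ has full measure, so $\beta$ is well defined, bilinear, and of norm at most $1$. Put $x_s=x\ind_{\xi^{-1}[s]}$, and let $z\in P\ts A$ be the glb of the decreasing sequence $\sum_{s\in\{0,1\}^k}x_s\otimes\ind_{X\cap[s]}$. The form induced by $\beta$ equals $1$ on each term of this sequence, so $\Norm z_*\ge1$.

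Let $z'=(\Id\otimes e)z$. For $t\in X$ and every $k$, the element $(\Id\otimes m_{\{t\}})z'$ lies below $x_{t|k}\otimes\ind_{\{t\}}$, whose norm is at most $2^{-k}$. So it is $0$. By~\eqref{eq:atomic} and separation we get $z'=0$, which contradicts Lemma~\ref{lem:transfer}.
\end{proof}

\section{The exponential}

To pass from the tensor product to the exponential we need the Taylor expansion of promotion. We claim no novelty for this tool, and give a proof because the expansion in~\cite{Cru18} is obtained under lattice and directed completeness hypotheses.

\begin{lemma}\label{lem:taylor}
Let $P$ be separated. There are $k$-linear maps $D_k:P^k\to\exs P$ such that $\mathsf{der}\circ D_1=\Id$ and $x^!=\sum_{k\ge0}D_k(x,\dots,x)/k!$ for all $x\in\Ball P$.
\end{lemma}

\begin{theorem}\label{th:exp}
The cone $\exs(U\with(U\lin U\ts U))$ is not weakly representable. Moreover, if a separated cone $P$ is not in linear bijection with any $\ell^1(I)$, there is a representable $Q$ such that $\exs(P\with Q)$ is not weakly representable.
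\end{theorem}
\begin{proof}
By Lemma~\ref{lem:taylor}, $P\ts Q$ is a retract of $\exs P\ts\exs Q\simeq\exs(P\with Q)$. Apply Lemma~\ref{lem:retract} and Theorems~\ref{th:type} and~\ref{th:class}.
\end{proof}

\section{Tame cones}

We turn to positive results, where both factors are restricted. A cone is \emph{additive} if $\Norm{x+y}=\Norm x+\Norm y$ for all $x,y$; its norm is then a form. A cone $P$ is \emph{tame} if $\Id_P$ is the lub of an increasing sequence of operators $p_n=b_na_n$, where $a_n:P\to A_n$ and $b_n:A_n\to P$ are operators and $A_n$ is additive.

\begin{lemma}\label{lem:tame}
Tame cones, and in particular additive cones, are representable.
\end{lemma}
\begin{proof}
Let $g$ be linear with $0\le g(x)\le\Norm x$ on $P$. Then $gb_n$ lies below a multiple of the norm of $A_n$, so it is continuous. Hence $gp_n$ is a form of norm at most $1$. By Lemma~\ref{lem:HB} we get $\Norm{p_nx}\le\Norm x_*$, and so $\Norm x\le\Norm x_*$. If $\ell(x)\le\ell(y)$ for all forms $\ell$, the same lemma gives $d(p_nx-p_ny)=0$. Thus $p_nx\le y$ for all $n$, and $x\le y$.
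\end{proof}

\begin{lemma}\label{lem:additive}
If $A$ and $B$ are additive then so is $A\ts B$, and the finite sums of pure tensors are dense in it for $|\cdot|$.
\end{lemma}
\begin{proof}
Let $T=A\ts B$, and let $\tau\in\Ball T'$ be defined by $\tau(x\otimes y)=\Norm x\Norm y$. Let $S\subseteq T$ be the closure of the set of finite sums of pure tensors. By the triangle inequality $\Norm z=\tau(z)$ on such sums, hence on $S$.

Equip $S$ with its own algebraic order. A bounded increasing sequence in $S$ has increments with summable norms, so it converges for $|\cdot|$. As $S$ and $T$ are closed, the limit is its lub both in $S$ and in $T$. Thus $S$ is an additive cone, hence separated, and its inclusion in $T$ is a morphism. The map $\otimes:A\times B\to S$ is continuous in each argument, since bounded increasing sequences in $A$ and $B$ converge in norm. It induces a morphism $T\to S$ whose composite with the inclusion is $\Id_T$. So $S=T$.
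\end{proof}

\begin{theorem}\label{th:tame}
Cones of measures and PCSs are tame. Tame cones are closed under $\ts$, $\exs$, countable products and coproducts, and $Z\lin\_$ for every PCS $Z$. Consequently $P\ts Q\simeq P\tc Q$ and $\exs P\simeq\exc P$ for all tame $P$ and $Q$.
\end{theorem}
\begin{proof}
Cones of measures are additive. For a PCS $Z$ we use the projections $t_n$ on the first $n$ points of the web, which factor through $\ell^1(n)$. For a countable product or coproduct we use the $n$th approximations on the first $n$ components and $0$ on the others. This factors through a finite coproduct of additive cones.

Let $P$ and $Q$ be tame, with approximations $p_n=b_na_n$ and $q_n$. For $P\ts Q$ we use $p_n\otimes q_n$ and Lemma~\ref{lem:additive}. For $Z\lin P$ we use $f\mapsto p_nft_n$. It factors through a finite coproduct of copies of $A_n$, by evaluating $a_nf$ on the first $n$ basis vectors.

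For $\exs P$, note that $x\mapsto h(x,\dots,x)$ is stable whenever $h$ is $k$-linear. Indeed its difference at $(x_1,\dots,x_m)$ is the sum of the $h(x_{i_1},\dots,x_{i_k})$ in which every index occurs. So there are operators $\pi_n$ on $\exs P$ such that
\[
\pi_n(x^!)=\sum_{k\le n}D_k(p_nx,\dots,p_nx)/k!\,.
\]
They factor through the additive cones $\bigoplus_{k\le n}A_n^{\ts k}$ by $x^!\mapsto((a_nx)^{\otimes k})_{k\le n}$. Expanding $p_{n+1}=p_n+(p_{n+1}-p_n)$ shows that $x\mapsto\pi_{n+1}(x^!)-\pi_n(x^!)$ is stable, so $\pi_n\le\pi_{n+1}$ by~\eqref{eq:univ}. By Lemma~\ref{lem:taylor} the $\pi_n$ have norm at most $1$ and their lub fixes every $x^!$. This lub is therefore the identity.

The last statement follows from Lemma~\ref{lem:tame} and Theorem~\ref{th:concrete}.
\end{proof}

The argument for the tensor product works in every admissible class, since additive cones belong to all of them. So all the tensor products of Theorem~\ref{th:model} agree on tame cones. In particular they all extend the tensor product of PCSs, as $\ts$ does by~\cite{Ehr}.

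\begin{theorem}\label{th:meas}
The morphism $h:\Meas(\mathcal X)\ts\Meas(\mathcal Y)\to\Meas(\mathcal X\times\mathcal Y)$ induced by the product of measures is an embedding. Its image consists of the measures which are absolutely continuous with respect to some product of two finite measures.
\end{theorem}
\begin{proof}
Let $T$ be the source of $h$. Consider the elements $v=\sum_{i,j}c_{ij}\,\mu|_{E_i}\otimes\nu|_{F_j}$ of $V(T)$, where $(E_i)$ and $(F_j)$ are finite measurable partitions and $c_{ij}\in\Real$. They are dense, by Lemma~\ref{lem:additive} and approximation of densities by simple functions. They satisfy
\[
|v|\le\sum_{i,j}|c_{ij}|\mu(E_i)\nu(F_j)=|h(v)|\le|v|.
\]
So $h$ is an isometry on $V(T)$, and $h(T)$ is the closure in total variation of the finite sums of product measures. This closure is the union of the cones $L^1(\mu\times\nu)$, because countably many products are absolutely continuous with respect to a single one. This union is a subcone, so $h$ is an embedding.
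\end{proof}

For instance, the uniform measure on the diagonal of $[0,1]^2$ is not in the image of $h$.

\section{Measurability}\label{sec:meas}

The tensor product and exponential of measurable cones in~\cite{Ehr} have $\ts$ and $\exs$ as underlying cones, so the results above apply to them. The situation is different for integrable cones, whose definition we briefly recall from~\cite{EG}.

One fixes a family of measurable spaces, the arities, which we assume to be standard Borel. An \emph{integrable cone} is equipped with \emph{tests}. These are forms depending measurably on a parameter ranging over an arity, and the constant tests must separate points and determine the norm. A \emph{path} is a bounded function from an arity to the cone whose composite with each test is jointly measurable. Every path must have an integral, in the weak sense given by the constant tests, with respect to every finite measure. Morphisms must preserve paths and integrals. There is a tensor product, which classifies the bilinear maps that send pairs of paths to paths on the product arity and preserve integrals in each argument.

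Condition (R2) holds with $C=1$ by definition, so Theorem~\ref{th:type} has no direct analogue. The order can still differ from that of the bidual.

\begin{theorem}\label{th:int}
There are two integrable cones, both representable and one of dimension $3$, whose tensor product as integrable cones does not satisfy \textup{(R1)}.
\end{theorem}
\begin{proof}
We first choose $\kappa$ so that the following holds. If $(E_\alpha)_{\alpha<\kappa}$ are measurable subsets of a standard Borel probability space $(\Omega,\mu)$, and each point is eventually outside $E_\alpha$, then $\mu(E_\alpha)=0$ eventually.

If $2^{\aleph_0}$ is measure-free, take $\kappa=(2^{\aleph_0})^+$; the $E_\alpha$ are then eventually empty. Otherwise there is a probability measure on all subsets of $K$ which vanishes on points. Its Borel restriction is atomless, so some Borel map sends it to $\mu$, and therefore $\mu$ extends to all subsets of $\Omega$. Take $\kappa=\omega_1$, and for each $r\in\Omega$ choose $\alpha(r)<\omega_1$ beyond which $r\notin E_\alpha$. The image of the extended measure under $r\mapsto\alpha(r)$ is concentrated on a countable set, and $\mu(E_\alpha)=0$ beyond its supremum.

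Equip $A_\square$, $Q_\square$ and $R_\ge$ with their coordinates as constant tests. Their paths are the bounded functions with measurable coordinates. Coordinatewise integrals of paths satisfy the defining constraints: this is clear for $A_\square$, and for the other two cones we apply the property above to the sets $E_\alpha$ on which the path violates the constraint at $\alpha$. So the three cones are integrable.

On $P=A_\square$ take the forms $f_0(b)=b_{10}$, $f_1(b)=b_{01}$, $g_0(b)=b_{11}$ and $g_1(b)=b_{00}$. Each coordinate of the associated map $F$ is a finite sum of products of a coordinate of $A_\square$ and a coordinate of $Q_\square$. So $F$ preserves paths and integrals as required, and factors through the integrable tensor product $T$ of $A_\square$ and $Q_\square$. Let
\[
x_0=\col_0,\qquad x_1=\row_0,\qquad u_0=\row_0+\col_0,\qquad u_1=\row_0+\row_1=\col_0+\col_1 .
\]
Then $x_j\le u_i$ for all $i,j$, but $f_0(x_0)+f_1(x_1)=2$ and $g_0(u_0)+g_1(u_1)=1$. By Lemma~\ref{lem:square}, $T$ does not satisfy (R1).
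\end{proof}

\section{Conclusion}

Separation is not needed for the linear structure of cones, and it does not suffice to make this structure concrete. The formulas proposed in~\cite{Ehr} define a different model, that of representable cones, which agrees with $\CLin$ on tame cones.

One question is not decided here. Theorem~\ref{th:type} uses non-measurable forms on $\Meas(\Real)$, and the cone $Q_\square$ of Theorem~\ref{th:int} is not given as the interpretation of a type. We do not know whether all types built from standard Borel spaces with the \emph{measurable} or \emph{integrable} function spaces are representable.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:HB}}
\begin{proof}
Sublinearity is clear, and $d$ extends the norm because the norm is monotone. Let $v=x-y$ satisfy $d(v)=0$. Choose $y_n\in P$ with $v\le y_n$ and $\Norm{y_n}\le4^{-n}$, and set $u=\sum_n2^ny_n$. Then $x\le y+2^{-n}u$ for all $n$, and taking glbs gives $v\le0$. The converse is obvious. A linear function $g$ satisfies $g\le d$ iff $0\le g(x)\le\Norm x$ on $P$, so the formula for $d$ is the Hahn--Banach theorem.

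We have $d(\pm v)\le|v|$. It follows that $|\cdot|$ is a norm extending that of $P$, and that $P=\{v\mid d(-v)=0\}$ is closed. An absolutely convergent series is the difference of two series in $P$ with summable norms. These converge in norm to their sums, which proves completeness.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:X}}
\begin{proof}
Let $\theta$ be the least cardinality of a non-null subset of $K$, and $K_0$ the subgroup of finitely supported sequences. Since $K/K_0$ is an infinite-dimensional vector space over $\mathbb Z/2\mathbb Z$, there is a subgroup $H\supseteq K_0$ of countably infinite index. Let $H+t_n$ be its cosets. A non-null set of size $\theta$ meets some coset in a non-null set, so by translation there is a non-null $Y\subseteq H$ of size $\theta$. Set $X_n=Y+K_0+t_n$. These sets are disjoint. If a Borel set $E$ contains $X_n$, so does $\bigcap_{t\in K_0}(E+t)$, which has measure $1$ by the zero-one law. So $X_n$ has outer measure $1$.

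The union $X$ has cardinality $\theta$. If it is not measure-free, then removing point masses and normalizing gives a probability measure $\nu$ on all subsets of $X$ which vanishes on points. The atomless Borel measure $E\mapsto\nu(E\cap X)$ is carried to $\lambda$ by a Borel automorphism of $K$. Hence all subsets of $X$ of size less than $\theta$ are $\nu$-null.

Well-order $X$ in type $\theta$. For each $x\in X$ choose an open set $G_x\supseteq\{y\in X\mid y\preceq x\}$ with $\lambda(G_x)\le1/2$. The set
\[
\{(x,y)\in X\times K\mid y\in G_x\}=\bigcup_s\{x\mid[s]\subseteq G_x\}\times[s]
\]
is measurable for the product $\sigma$-algebra. The Borel function $y\mapsto\nu\{x\mid y\in G_x\}$ equals $1$ on $X$, hence $\lambda$-almost everywhere. Fubini's theorem gives $1\le1/2$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:borel}}
\begin{proof}
We identify $\Meas(\Real)$ with $\Meas(K)$ by a Borel isomorphism. The cones $\ell^1(Y)$ and $L^1(\lambda)$ are retracts of $\Meas(K)$: take the masses at the points of $Y$, respectively the absolutely continuous part. Dually, $\ell^\infty(Y)$ and $L=L^\infty(\lambda)$ are retracts of $U$. It remains to prove that $\Bor$ is a retract of $T=L\ts L$.

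Convolution, $(a*b)(t)=\int a(s)b(s+t)\,\lambda(ds)$, is bilinear from $L\times L$ to $\Bor$ by monotone convergence. It induces a morphism $r:T\to\Bor$. For a clopen set $E$ depending on the first $k$ coordinates, set
\[
\psi(E)=\sum\bigl\{\ind_{[s]}\otimes\ind_{[s']}\bigm|s,s'\in\{0,1\}^k,\ [s+s']\subseteq E\bigr\}.
\]
This is independent of $k$ and finitely additive in $E$, and $r(\psi(E))=\ind_E$. For $\ell\in T'$, compactness shows that $\ell\circ\psi$ extends to a unique finite Borel measure $\mu_\ell$.

Call a Borel set $E$ \emph{good} if there is $\psi(E)\in T$ such that $\ell(\psi(E))=\mu_\ell(E)$ for all $\ell\in T'$. By separation, $\psi(E)$ is unique, and $\psi$ is additive on disjoint good sets, whose union is good. By Zorn's lemma there is a maximal algebra $\mathcal A$ of good sets containing the clopen sets. Let $E$ be the union of a disjoint sequence $(E_n)$ in $\mathcal A$, and let $G\in\mathcal A$. The partial sums of $\sum_n\psi(G\cap E_n)$ lie below $\psi(G)$. The sum of this series witnesses that $G\cap E$ is good, and its difference with $\psi(G)$ witnesses that $G\setminus E$ is good. So the algebra generated by $\mathcal A$ and $E$ consists of good sets, and $E\in\mathcal A$. Thus $\mathcal A$ is a $\sigma$-algebra, and every Borel set is good.

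Each $g\in\Bor$ can be written $\sum_kc_k\ind_{E_k}$ with $c_k\ge0$ and $\sum_kc_k<\infty$. The element $i(g)=\sum_kc_k\psi(E_k)$ satisfies $\ell(i(g))=\int g\,d\mu_\ell$ for all $\ell$. By separation $i$ is well defined and linear, hence monotone. It is continuous by monotone convergence and separation again. For the form $\ell(z)=r(z)(t)$, the measure $\mu_\ell$ is the Dirac measure at $t$. Hence $ri=\Id$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:taylor}}
\begin{proof}
Write $\Delta(\vec x)$ for the differences of $x\mapsto x^!$. They are non-negative and symmetric, and satisfy
\begin{equation}\label{eq:cocycle}
\Delta(x+y,\vec u)=\Delta(x,\vec u)+\Delta(y,\vec u)+\Delta(x,y,\vec u).
\end{equation}
For $\vec x\in P^k$, the sequence $2^{nk}\Delta(2^{-n}\vec x)$ is defined for large $n$, and it decreases by~\eqref{eq:cocycle}. Let $D_k(\vec x)$ be its glb. Clearly $\mathsf{der}(D_1(x))=x$.

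Rescale~\eqref{eq:cocycle} in the same way. Its last term becomes $2^{-n}$ times a decreasing sequence, so $D_k$ is additive in each argument. It is therefore monotone and homogeneous for rational scalars, hence for real ones. To prove continuity, let $x$ be the lub of an increasing sequence $(x_m)$, let $u$ be the sum of $\vec u$, and rescale so that $x+u\in\Ball P$. By~\eqref{eq:newton},
\[
D_k(x-x_m,\vec u)\le\Delta(x-x_m,\vec u)\le(x+u)^!-(x_m+u)^!,
\]
and the right-hand side decreases to $0$.

Apply~\eqref{eq:newton} to $N=2^n$ copies of $x/N$. For $m\le N$ we get $x^!\ge\sum_{k\le m}\binom NkN^{-k}D_k(x,\dots,x)$. Letting $n$ and then $m$ grow gives $\sum_kD_k(x,\dots,x)/k!\le x^!$.

For a form $\ell$ on $\exs P$, the function $\phi(t)=\ell((tx)^!)$ on $[0,1]$ has non-negative forward differences of all orders. By Bernstein's theorem~\cite[Ch.~IV]{Wid}, such a function is the sum of a power series with non-negative coefficients on $[0,1)$. This extends to $t=1$ by continuity of promotion. The $k$th derivative at $0$ is the limit of the $k$th difference quotients, which is $\ell(D_k(x,\dots,x))$. So all forms agree on $x^!$ and $\sum_kD_k(x,\dots,x)/k!$, and these are equal by separation.
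\end{proof}

\end{document}
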